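\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the density asymptotics for Gaussian and Laguerre $\beta$-ensembles outside the support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Forrester obtained the large $N$ form, constants included, of the $\beta$ moment of the characteristic polynomial, the spectral density and the density of the largest eigenvalue, at points to the right of the support in the Gaussian and Laguerre $\beta$-ensembles. These formulas are proved here by one elementary argument, for every $\beta>0$ and every admissible Laguerre exponent. The relative error is $O(1/N)$, uniformly on half-lines. The logarithmic derivative of the moment is shown to satisfy a Riccati equation up to a small error, and this equation is integrated from infinity.
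\end{abstract}

\section{Introduction}

After rescaling, the eigenvalues of a large Gaussian random matrix fill the interval $(-1,1)$ according to the semi-circle law. Those of a large square Wishart matrix fill $(0,1)$ according to the Marchenko--Pastur law. At a point $x>1$ both laws vanish. The true density there is exponentially small, and it governs the chance that the largest eigenvalue strays as far as $x$. The exponential rate appears in work on spin glasses, random landscapes and extreme values \cite{BDG01,Fy04,MV09}. The prefactor was found by Forrester \cite{Fo12} for the Gaussian and Laguerre $\beta$-ensembles.

To define these, write ${\rm ME}_{\beta,n}(w)$ for the probability density function (PDF)
$$
\frac1{C_n}\prod_{l=1}^n w(\lambda_l)\prod_{1\le j<k\le n}|\lambda_k-\lambda_j|^\beta ,\qquad \beta>0 .
$$
We put $M=N+1$ and use the scaled weights
\begin{equation}\label{weights}
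w(t)=e^{-\beta Mt^2}\quad\text{(Gaussian)},\qquad
w(t)=t^{a\beta/2}e^{-2\beta Mt}\one_{t>0}\quad\text{(Laguerre)}.
\end{equation}
Here $a>-2/\beta$, which is the condition for integrability. Let $\langle\,\cdot\,\rangle$ be the average in ${\rm ME}_{\beta,N}(w)$. Let $\rho_M(x)$ be the eigenvalue density in ${\rm ME}_{\beta,M}(w)$, and $p_M(x)$ the PDF of its largest eigenvalue. The main result of \cite{Fo12} is the asymptotic form, for $x>1$, of
\begin{equation}\label{three}
\Big\langle\prod_{l=1}^N|x-\lambda_l|^\beta\Big\rangle,\qquad \rho_M(x),\qquad p_M(x).
\end{equation}

The derivation in \cite{Fo12} rests on the Gaussian fluctuation formula for the linear statistic $\sum_l\log|x-\lambda_l|$. This goes back to Johansson \cite{Jo98}, and in the required form it is taken from the asymptotic expansion of Borot and Guionnet \cite{BG13}. For the Laguerre weight with $a\ne0$ the formula is assumed, and is verified for even $\beta$ by a duality. Other routes are available in the Gaussian case. Borot and Nadal \cite{BN12} obtain all orders by solving the hierarchy of loop equations, with the existence of the expansion again supplied by \cite{BG13}. Bekerman, Lebl\'e and Serfaty \cite{BLS18} prove the fluctuation formula by a transport argument, which needs energy estimates and the inverse of a singular integral operator. Lambert and Paquette \cite{LP23} approximate the characteristic polynomial by analysing products of transfer matrices.

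The purpose of this paper is to show that much less is needed. Regard the first quantity in (\ref{three}) as the partition function of a log-gas with an extra charge at $x$. If the first loop equation of this gas is evaluated at the position of that charge, it becomes an ordinary differential equation in $x$, apart from one variance. An upper bound on this variance is enough to determine the asymptotics. We use no central limit theorem, large deviation principle or higher loop equation, and not even the limiting density. The only random matrix results quoted are the matrix models of Dumitriu and Edelman \cite{DE02} and, for the normalizations, the Selberg integral.

Section \ref{S2} contains the whole argument, for both weights at once. In Sections \ref{S3} and \ref{S4} it is made explicit for the Gaussian and Laguerre weights, which gives the first two quantities in (\ref{three}) (Theorems \ref{TG} and \ref{TL}). The third is treated in Section \ref{S5} (Theorem \ref{TP}).

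Several of the ingredients have earlier sources. Integrating the logarithmic derivative in $x$ from infinity is the starting point of \cite{BN12}, which is the closest earlier work. Combining a loop equation with a variance bound is the method of \cite{Jo98,BG13}. Liu and Zhang \cite{LZ26} have recently used both devices for gap probabilities. Riccati forms of loop equations are familiar in formal expansions; see e.g.\ \cite{CEM10}. Tail bounds were drawn from the matrix models by Ledoux and Rider \cite{LR10}, and the concentration argument in Lemma \ref{L1} is Kontorovich's version \cite{Ko14} of McDiarmid's inequality. What we add is the reduction to a single equation in one real variable, and a direct treatment of it that requires no expansion to be known in advance.

\section{The density and the moment of the characteristic polynomial}\label{S2}

Fix $\beta$, $a$ and $x_0>1$, and put $b=(1+x_0)/2$. The positive constants $C,c$ and those implied by $O(\cdot)$ depend only on $\beta,a,x_0$, and $N$ is large in terms of these. All estimates are uniform in $x\ge x_0$.

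\subsection{Exact formulas}

Place one of the $M$ eigenvalues at $x$ and integrate over the others, either freely or below $x$. With $y_+=\max(y,0)$ and $A=MC_N/C_M$ this gives
\begin{equation}\label{exact}
\rho_M(x)=A\,w(x)\Big\langle\prod_{l=1}^N|x-\lambda_l|^\beta\Big\rangle,\qquad
p_M(x)=A\,w(x)\Big\langle\prod_{l=1}^N(x-\lambda_l)_+^\beta\Big\rangle .
\end{equation}
The Gaussian and Laguerre limits of the Selberg integral \cite[Ch.~4]{Fo10} read
\begin{align}
C_n^{\rm G}&=(2\pi)^{n/2}(2\beta M)^{-n/2-\beta n(n-1)/4}\prod_{j=1}^n\frac{\Gamma(1+j\beta/2)}{\Gamma(1+\beta/2)},\label{CG}\\
C_n^{\rm L}&=(2\beta M)^{-n(1+a\beta/2)-\beta n(n-1)/2}\prod_{j=1}^n\frac{\Gamma(1+j\beta/2)\,\Gamma(1+(a+j-1)\beta/2)}{\Gamma(1+\beta/2)}.\label{CL}
\end{align}
So $A$ is explicit, and only the averages in (\ref{exact}) need analysis.

To treat the two weights together, set $q(t)=1$ and $a=0$ in the Gaussian case, and $q(t)=t$ in the Laguerre case. Then in both cases
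\begin{equation}\label{pearson}
q(t)\,w'(t)/w(t)=\beta(a/2-2Mt).
\end{equation}
We write $q$ for $q(x)$, and $q'$ for its derivative, which is $0$ or $1$. We also put
$$
\gamma=a+2q',\qquad \kappa=2/\beta-3 .
$$

\subsection{Estimates from the matrix models}

Let $\chi_r$ denote a chi variable with $r>0$ degrees of freedom. The following matrices have independent entries, apart from symmetry, and their eigenvalue PDFs are identified in \cite{DE02}.
\begin{itemize}
\item Let $\sqrt{4\beta M}\,T$ be symmetric tridiagonal of size $N$, with centred normal variables of variance $2$ on the diagonal and $\chi_{\beta k}$ $(k=N-1,\dots,1)$ next to it. The eigenvalues of $T$ have the Gaussian PDF ${\rm ME}_{\beta,N}(w)$.
\item Let $\sqrt{4\beta M}\,B$ be bidiagonal of size $N$, with $\chi_{a\beta+2+\beta k}$ $(k=N-1,\dots,0)$ on the diagonal and $\chi_{\beta k}$ $(k=N-1,\dots,1)$ below it. The eigenvalues of $BB^T$ have the Laguerre PDF ${\rm ME}_{\beta,N}(w)$. In this case we put $T=\left(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right)$, whose eigenvalues are $\pm\sqrt{\lambda_l}$.
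\end{itemize}
In either case $T$ is built from $2N-1$ independent variables $\xi_i$. Put $m_i=0$ if $\xi_i$ is normal, and $m_i=\sqrt r$ if it is $\chi_r$. Then
\begin{equation}\label{tail}
\Pr(|\xi_i-m_i|>s)\le 2e^{-s^2/4},\qquad s>0.
\end{equation}
Indeed, for $\chi_r$ the Chernoff bound for the tail beyond $y\sqrt r$ is $\exp(-\frac r2(y^2-1-2\log y))$, and $y^2-1-2\log y\ge(y-1)^2$ for all $y>0$.

\begin{lemma}\label{L1}
{\rm (i)} With $\Lambda=\max_l|\lambda_l|$ we have $\langle\Lambda^2\one_{\Lambda>b}\rangle=O(e^{-cN})$.

{\rm (ii)} Let $f$ be Lipschitz, with $(1+|t|)|f'(t)|\le L$ almost everywhere, and let $X=\sum_l f(\lambda_l)$. Then $\langle e^{X-\langle X\rangle}\rangle\le e^{CL^2}$.
\end{lemma}

\begin{proof}
(i) A row of $T$ has at most two chi entries and one normal entry, and $m_i^2\le\beta M+C$. Bounding the norm by the largest absolute row sum gives
$$
\|T\|\le 1+O(1/N)+3(4\beta M)^{-1/2}\max_i|\xi_i-m_i| .
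$$
By (\ref{tail}), $\Pr(\|T\|>1+s)\le 4Ne^{-cNs^2}$ for all $s\ge\sqrt b-1$. Since $\Lambda$ is $\|T\|$ or $\|T\|^2$, integrating this tail proves (i).

(ii) Changing one $\xi_i$ by $\delta$ adds to $T$ at most two matrices $\pm\delta(4\beta M)^{-1/2}zz^T$, with $z$ a unit vector. Each of them moves all the ordered eigenvalues in one direction, so the total distance moved equals the change in the trace. Now $X$ is ${\rm Tr}\,f(T)$ or $\frac12{\rm Tr}\,f(T^2)$, and both $f(t)$ and $f(t^2)$ have Lipschitz constant at most $L$. Hence $X$ is Lipschitz in each $\xi_i$ separately, with constant $\ell=L/\sqrt{\beta M}$.

Let $Y$ be any function with this last property. Write $E_i$ for the average over $\xi_i$ alone, and $\xi_i'$ for an independent copy of $\xi_i$. Jensen's inequality and the symmetry between $\xi_i$ and $\xi_i'$ give
$$
E_i\,e^{Y-E_iY}\le E\cosh\big(\ell(\xi_i-\xi_i')\big)\le e^{C\ell^2}.
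$$
The second inequality holds term by term, because (\ref{tail}) implies $E(\xi_i-\xi_i')^{2k}\le C^kk!$. The function $E_iY$ has the same Lipschitz property as $Y$. We can therefore integrate out the variables one at a time, and we obtain $\langle e^X\rangle\le e^{\langle X\rangle+(2N-1)C\ell^2}$.
\end{proof}

It is convenient to keep the eigenvalues away from $x$, which we do by reflecting them at $b$. Thus we replace $|x-t|$ by
$$
D(t)=x-b+|b-t| .
$$
This satisfies
\begin{equation}\label{D}
D(t)=x-t\ \ \text{for }t\le b,\qquad D(t)\ge|x-t|,\qquad D(t)\ge c\,(x+|t|).
\end{equation}
Define
$$
V=\sum_{l=1}^N\log D(\lambda_l),\qquad S=\sum_{l=1}^N\frac1{D(\lambda_l)},\qquad S_2=\sum_{l=1}^N\frac1{D(\lambda_l)^2},
$$
and introduce the modified moment and the corresponding tilted average,
$$
F(x)=\langle e^{\beta V}\rangle,\qquad \langle Y\rangle_x=\langle e^{\beta V}Y\rangle/F(x).
$$

\begin{lemma}\label{L2}
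We have $\langle\Lambda\one_{\Lambda>b}\rangle_x=O(e^{-cN})$ and $v:=\langle S^2\rangle_x-\langle S\rangle_x^2=O(x^{-2})$.
\end{lemma}

\begin{proof}
By (\ref{D}), Lemma \ref{L1}(ii) applies with $L\le C$ to $f=2\beta\log D$ and to $f=\pm x/D$. Jensen's inequality gives $F\ge e^{\beta\langle V\rangle}$. So for $Y\ge0$ the Cauchy--Schwarz inequality yields
$$
\langle Y\rangle_x\le\langle e^{2\beta(V-\langle V\rangle)}\rangle^{1/2}\langle Y^2\rangle^{1/2}\le C\langle Y^2\rangle^{1/2}.
$$
The first claim now follows from Lemma \ref{L1}(i). For the second, take $Y=(S-\langle S\rangle)^2$. Then $v\le\langle Y\rangle_x$, while $x^4\langle Y^2\rangle\le24\langle\cosh(xS-x\langle S\rangle)\rangle\le C$.
\end{proof}

The first two properties in (\ref{D}) and Lemma \ref{L2} show that the reflection is harmless:
\begin{equation}\label{sandwich}
(1-Ce^{-cN})F\le F\,\langle\one_{\Lambda\le b}\rangle_x\le\Big\langle\prod_{l=1}^N(x-\lambda_l)_+^\beta\Big\rangle\le\Big\langle\prod_{l=1}^N|x-\lambda_l|^\beta\Big\rangle\le F .
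\end{equation}

\subsection{A Riccati equation}

Put $u=F'/(\beta F)$. Since $\partial_xV=S$ and $\partial_xS=-S_2$, we have
\begin{equation}\label{u}
u=\langle S\rangle_x=O(N/x),\qquad u'=\beta v-\langle S_2\rangle_x=O(N/x^2).
\end{equation}

\begin{proposition}\label{P1}
For $x\ge x_0$,
\begin{equation}\label{riccati}
q\,(u^2-\kappa u')+\gamma u-4M(xu-N)=O(1/x).
\end{equation}
\end{proposition}

\begin{proof}
Let $P$ be the PDF ${\rm ME}_{\beta,N}(w)$, and let $\psi(t)=q(t)/D(t)$. Because $\beta>0$ and $a\beta/2>-1$, the function $\psi(\lambda_l)e^{\beta V}P$ is absolutely continuous in $\lambda_l$, has an integrable derivative, and vanishes at the ends of the range. (At the Laguerre endpoint, $\psi w=O(t^{1+a\beta/2})$.) The integral of its derivative is therefore zero. Summing over $l$ gives $\langle J\rangle_x=0$, where
$$
J=\sum_{l=1}^N\Big(\psi'+\psi\frac{w'}w+\beta\psi\frac{D'}D\Big)(\lambda_l)+\beta\sum_{j<k}\frac{\psi(\lambda_j)-\psi(\lambda_k)}{\lambda_j-\lambda_k}
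$$
and the primes in the first sum are derivatives in $t$.

For $t<b$ we have $D=x-t$ and $\psi=q/D-q'$. Using (\ref{pearson}),
$$
\psi'=\frac q{D^2},\qquad \psi\frac{w'}w=\frac{\beta(a/2-2Mx)}D+2\beta M,\qquad \psi\frac{D'}D=\frac{q'}D-\frac q{D^2},
$$
and the difference quotient in $J$ equals $q/(D(\lambda_j)D(\lambda_k))$. Thus for $\Lambda<b$ the double sum is $q(S^2-S_2)/2$, and $2J/\beta$ coincides with
$$
Q:=q\,(S^2+\kappa S_2)+\gamma S-4M(xS-N).
$$

For general $t$, (\ref{D}) and (\ref{pearson}) give
$$
|\psi'|+\Big|\psi\frac{D'}D\Big|\le\frac Cx,\qquad \Big|\psi\frac{w'}w\Big|\le\frac{CN(1+|t|)}x,\qquad \Big|\frac xD-1\Big|\le\frac{C|t|}x .
$$
So $|J|+|Q|\le CN^2(1+\Lambda)/x$ for all configurations, and Lemma \ref{L2} shows that
$$
\langle Q\rangle_x=\langle(Q-2J/\beta)\one_{\Lambda>b}\rangle_x=O(N^2e^{-cN}/x)=O(1/x).
$$
Finally substitute $\langle S^2\rangle_x=u^2+v$ and $\langle S_2\rangle_x=\beta v-u'$, and note that $qv=O(1/x)$ by Lemma \ref{L2}.
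\end{proof}

\subsection{Large $N$ form of the moment}

Define
\begin{equation}\label{gh}
R=\sqrt{x^2-q},\qquad g=\frac{2(x-R)}q=\frac2{x+R},\qquad h=\frac{\gamma g-\kappa qg'-4}{4R},
\end{equation}
so that $qg^2-4xg+4=0$. For $x\ge x_0$ we have $cx\le R\le x$, $g=O(1/x)$ and $R^2/q\ge x_0-1$.

\begin{proposition}\label{P2}
Let $\mathcal F>0$ satisfy $\mathcal F'/\mathcal F=\beta(Mg+h)$, and $\mathcal F(x)\sim x^{\beta N}$ as $x\to\infty$ with $N$ fixed. Then, uniformly in $x\ge x_0$,
$$
\Big\langle\prod_{l=1}^N|x-\lambda_l|^\beta\Big\rangle=\mathcal F(x)\,\big(1+O(1/N)\big).
$$
\end{proposition}

\begin{proof}
Put $\eta=u-Mg$. Since $N=M-1$, equation (\ref{riccati}) becomes
\begin{equation}\label{eta}
\eta\,(4MR-q\eta)=\gamma u-\kappa qu'-4M+O(1/x).
\end{equation}
By (\ref{u}) the right side is $O(N)$. At a point where $q\eta=2MR$ the left side would be $4M^2R^2/q\ge4M^2(x_0-1)$, so for large $N$ there is no such point. Also $q\eta=O(N)$ while $R\to\infty$, so $q\eta<2MR$ for large $x$. By continuity this inequality holds for all $x\ge x_0$, and (\ref{eta}) then gives
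$$
\eta=O(1/x).
$$

It follows that $q\eta^2$ and $\gamma\eta$ are $O(1/x)$. Substituting $u=Mg+\eta$ on the right of (\ref{eta}) and dividing by $4MR$, we find
\begin{equation}\label{eta2}
\eta-h=-\frac{\kappa}{4M}\,\frac qR\,\eta'+O\Big(\frac1{Nx^2}\Big).
\end{equation}
We need no pointwise bound on $\eta'$. For both weights $q/R=O(1)$ and $(q/R)'=O(x^{-2})$, so integration by parts gives $\int_x^\infty(q/R)\,\eta'\,dy=O(1/x)$. Hence $\int_x^\infty(\eta-h)\,dy=O(1/N)$.

Now $(\log(F/\mathcal F))'=\beta(\eta-h)$. For fixed $N$, dominated convergence gives $F(x)\sim x^{\beta N}$, so $F/\mathcal F\to1$ as $x\to\infty$. Therefore $\log(F/\mathcal F)=O(1/N)$, and (\ref{sandwich}) completes the proof.
\end{proof}

\section{The Gaussian $\beta$-ensemble}\label{S3}

Here $q=1$, $\gamma=0$ and $R=\sqrt{x^2-1}$. The definitions (\ref{gh}) give
$$
g=2(x-R),\qquad g'=-\frac gR,\qquad \beta h=\frac{(2-3\beta)x}{2(x^2-1)}+\frac{\beta/2-1}R .
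$$
Since $(\log(x+R))'=1/R$, we have $g=(\Phi^{\rm G})'$ and $\beta h=(\log H^{\rm G})'$, where
$$
\Phi^{\rm G}(x)=x^2-xR+\log\frac{x+R}2-\frac12,\qquad
H^{\rm G}(x)=(x^2-1)^{(2-3\beta)/4}\Big(\frac{x+R}2\Big)^{\beta/2-1}.
$$

\begin{theorem}\label{TG}
Let $\beta>0$ and $x_0>1$. For the Gaussian weight, uniformly in $x\ge x_0$,
\begin{align}
\Big\langle\prod_{l=1}^N|x-\lambda_l|^\beta\Big\rangle&=e^{\beta M\Phi^{\rm G}(x)}H^{\rm G}(x)\,\big(1+O(1/N)\big),\label{MG}\\
\rho_M(x)&=\frac{M\,\Gamma(1+\beta/2)}{\pi(2\beta M)^{\beta/2}}\,H^{\rm G}(x)\notag\\
&\quad\times e^{-\beta M(x\sqrt{x^2-1}+\log(x-\sqrt{x^2-1}))}\,\big(1+O(1/N)\big).\label{DG}
\end{align}
\end{theorem}

\begin{proof}
As $x\to\infty$ we have $\Phi^{\rm G}(x)-\log x\to0$ and $H^{\rm G}(x)\sim x^{-\beta}$. So Proposition \ref{P2} applies with $\mathcal F=e^{\beta M\Phi^{\rm G}}H^{\rm G}$, which is (\ref{MG}). By (\ref{CG}) and Stirling's formula,
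$$
A=\frac{M(2\beta M)^{(\beta N+1)/2}\,\Gamma(1+\beta/2)}{\sqrt{2\pi}\,\Gamma(1+\beta M/2)}
=\frac{M\,\Gamma(1+\beta/2)}{\pi(2\beta M)^{\beta/2}}\,(4e)^{\beta M/2}\big(1+O(1/N)\big).
$$
Inserting this and (\ref{MG}) in (\ref{exact}) gives (\ref{DG}).
\end{proof}

For the unscaled weight $e^{-\beta\lambda^2/2}$, the left side of (\ref{DG}) is $\sqrt{2M}\rho^{\rm G}_{(1),M}(\sqrt{2M}x)$ in the notation of \cite{Fo12}, and (\ref{MG}), (\ref{DG}) are the results of Section 3 there. In the preprint version the density is printed with the factor $2^{1-\beta}$ where (\ref{DG}) has $2^{-\beta/2}$. This is a misprint: the moment formula and normalization given in that paper also lead to $2^{-\beta/2}$.

\section{The Laguerre $\beta$-ensemble}\label{S4}

Now $q=x$, $\gamma=a+2$ and $R=\sqrt{x(x-1)}$. The definitions (\ref{gh}) give
$$
g=2-\frac{2R}x,\qquad g'=-\frac1{xR},\qquad \beta h=\frac{2-3\beta}{4x(x-1)}+\frac{a\beta}{2R}-\frac{(a+2)\beta}{2x}.
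$$
Since $(\log(\sqrt x+\sqrt{x-1}))'=1/(2R)$, we have $g=(\Phi^{\rm L})'$ and $\beta h=(\log H^{\rm L})'$, where
\begin{align*}
\Phi^{\rm L}(x)&=2x-2R+2\log\frac{\sqrt x+\sqrt{x-1}}2-1,\\
H^{\rm L}(x)&=\frac{(x-1)^{(2-3\beta)/4}}{x^{(2+\beta)/4+a\beta/2}}\Big(\frac{\sqrt x+\sqrt{x-1}}2\Big)^{a\beta}.
\end{align*}

\begin{theorem}\label{TL}
Let $\beta>0$, $a>-2/\beta$ and $x_0>1$. For the Laguerre weight, uniformly in $x\ge x_0$,
\begin{align}
\Big\langle\prod_{l=1}^N|x-\lambda_l|^\beta\Big\rangle&=e^{\beta M\Phi^{\rm L}(x)}H^{\rm L}(x)\,\big(1+O(1/N)\big),\label{ML}\\
\rho_M(x)&=\frac{2M\,\Gamma(1+\beta/2)}{\pi(8\beta M)^{\beta/2}}\,\frac{(x-1)^{(2-3\beta)/4}}{x^{(2+\beta)/4}}\,(\sqrt x+\sqrt{x-1})^{a\beta}\notag\\
&\quad\times e^{-2\beta M(\sqrt{x(x-1)}+\log(\sqrt x-\sqrt{x-1}))}\,\big(1+O(1/N)\big).\label{DL}
\end{align}
\end{theorem}

\begin{proof}
Again $\Phi^{\rm L}(x)-\log x\to0$ and $H^{\rm L}(x)\sim x^{-\beta}$ as $x\to\infty$, so Proposition \ref{P2} gives (\ref{ML}). By (\ref{CL}) and Stirling's formula,
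\begin{align*}
A&=\frac{M(2\beta M)^{\beta N+1+a\beta/2}\,\Gamma(1+\beta/2)}{\Gamma(1+\beta M/2)\,\Gamma(1+(a+N)\beta/2)}\\
&=\frac{2M\,\Gamma(1+\beta/2)}{\pi(8\beta M)^{\beta/2}}\,2^{a\beta}(4e)^{\beta M}\big(1+O(1/N)\big).
\end{align*}
Inserting this and (\ref{ML}) in (\ref{exact}) gives (\ref{DL}).
\end{proof}

For the unscaled weight $\lambda^{a\beta/2}e^{-\beta\lambda/2}$, the left side of (\ref{DL}) is $4M\rho^{\rm L}_{(1),M}(4Mx)$, and (\ref{ML}), (\ref{DL}) are the results of Section 4 of \cite{Fo12}. (The preprint omits a factor $\beta$ from the exponent of $x$ in the moment formula. Its density formula agrees with (\ref{DL}).) Theorem \ref{TL} removes the assumption made there for $a\ne0$. It also confirms the suggestion made there that the moment formula is uniform as $x\to\infty$.

\section{Distribution of the largest eigenvalue}\label{S5}

In \cite{Fo12} the right tail of the largest eigenvalue is identified with the density by appeal to an asymptotic factorization of the correlation functions. Here the identification is already contained in (\ref{sandwich}).

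\begin{theorem}\label{TP}
For both weights, uniformly in $x\ge x_0>1$,
$$
p_M(x)=\rho_M(x)\,\big(1+O(e^{-cN})\big).
$$
In particular {\rm (\ref{DG})} and {\rm (\ref{DL})} hold with $p_M$ in place of $\rho_M$.
\end{theorem}

\begin{proof}
By (\ref{exact}), $p_M/\rho_M$ is the ratio of the two averages of products in (\ref{sandwich}). This ratio lies between $1-Ce^{-cN}$ and $1$.
\end{proof}

The soft edge scaling noted in \cite{Fo12} provides a check on the constants. For fixed $X>0$ put $x=1+X/(2M^{2/3})$ in (\ref{DG}), and $x=1+X(2M)^{-2/3}$ in (\ref{DL}). The functions multiplying $-\beta M$ in the two exponents vanish at $x=1$, and have derivatives $2\sqrt{x^2-1}$ and $2\sqrt{1-1/x}$. After multiplication by $dx/dX$, both explicit expressions therefore tend to
$$
\frac{\Gamma(1+\beta/2)}{\pi(4\beta)^{\beta/2}}\,X^{1/2-3\beta/4}\,e^{-2\beta X^{3/2}/3}
$$
as $M\to\infty$. As in \cite{Fo12}, this is a statement about the formulas themselves, since our error terms depend on $x_0$. Its integral over $(X,\infty)$ agrees, for large $X$, with the right tail of the Tracy--Widom $\beta$ distribution, recently established for all $\beta>0$ by Duan \cite{Du26}.

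\end{document}
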